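\documentclass[12pt,a4paper]{amsart}
\calclayout
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asp}{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\fs}{f_{\mathrm s}}
\newcommand{\fc}{f_{\mathrm c}}
\newcommand{\fl}{f_{\mathrm l}}
\newcommand{\Cs}{\mathcal C_{\mathrm s}}
\newcommand{\Cc}{\mathcal C_{\mathrm c}}
\newcommand{\Cl}{\mathcal C_{\mathrm l}}

\begin{document}
\title[A short proof of the stable CLT for super-OU processes]
{A Short Proof of the Stable Central Limit Theorems for Super Ornstein-Uhlenbeck Processes}
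\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren, Song, Sun and Zhao proved $(1+\beta)$-stable central limit theorems, in three
branching rate regimes, for supercritical super Ornstein-Uhlenbeck processes whose
branching mechanism is close to $-\alpha z+\eta z^{1+\beta}$ near zero. We give a short
proof which starts from the log-Laplace equation and derives all three regimes from one
inequality for characteristic functions. The proof covers every test function that is
square integrable for the invariant Gaussian measure, and it also gives the asymptotic
independence of the three limits.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Fix $d\in\mathbb N$ and $\sigma,b>0$. Write $(P_t)_{t\ge0}$ for the semigroup of the
Ornstein-Uhlenbeck (OU) process on $\R^d$ generated by
$\frac12\sigma^2\Delta-bx\cdot\nabla$. Consider a branching mechanism
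\begin{equation}\label{eq:psi}
 \psi(z)=-\alpha z+\rho z^2+\int_{(0,\infty)}(e^{-zu}-1+zu)\,\pi(du),\qquad z\ge0,
\end{equation}
with $\alpha>0$, $\rho\ge0$ and $\int(u\wedge u^2)\,\pi(du)<\infty$.
Let $\mathcal M(\R^d)$ be the set of finite Borel measures on $\R^d$, and
$\mathcal M_c(\R^d)$ the subset of those with compact support. We put
$\nu(f)=\int f\,d\nu$ and $\|\nu\|=\nu(1)$, and we use the same symbol for a probability
and its expectation. The \emph{super-OU process} is the $\mathcal M(\R^d)$-valued Hunt
process $\{(X_t)_{t\ge0};\PP_\nu\}$ such that, for bounded Borel $f\ge0$,
\begin{equation}\label{eq:LL}
 \PP_\nu[e^{-X_t(f)}]=e^{-\nu(V_tf)},\qquad
 V_tf=P_tf-\int_0^tP_u\big[\psi(V_{t-u}f)\big]\,du .
\end{equation}
Here $V_tf$ is the only non-negative solution which is bounded on bounded time
intervals; see \cite{Li}. The natural filtration of $X$ is denoted by $(\F_t)_{t\ge0}$.

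The mass of $X_t$ grows like $e^{\alpha t}$ on survival, and the central limit problem
asks for the fluctuations of $X_t(f)$. When the branching has finite variance, there are
three regimes, according to how the growth rate compares with the mixing rate of the
motion. See \cite{AM} for branching OU processes, \cite{RSZ14,RSZ15} for superprocesses,
and \cite{Yang25,Yang26} for recent work on non-local branching and occupation times.

With infinite variance, stable laws take the place of Gaussian ones. This goes back to
Heyde \cite{Heyde} for Galton-Watson processes. Marks and Mi{\l}o\'s \cite{MM} treated
branching OU processes with a particular heavy-tailed offspring law. For the super-OU
process, Ren, Song, Sun and Zhao proved stable central limit theorems in all three
regimes \cite[Theorem 1.6]{RSSZ}. In the sequel \cite{RSSZ2}, which builds on the
estimates of \cite{RSSZ}, they showed that the three limits are independent.

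The proof in \cite{RSSZ} is, to our knowledge, the only one available. It first
establishes a limit theorem with an exponential rate for increments over unit time
intervals, and then sums these increments separately in each regime. Along the way it
needs a complex non-linear integral equation obtained from a spine decomposition, a
calculus of operators on functions of polynomial growth, a gradient estimate for the OU
semigroup, small value probabilities for the total mass, and moments of order greater
than one. In this paper we prove the main theorems of \cite{RSSZ} and \cite{RSSZ2}
without any of these tools.

\subsection{Main results}
Our hypotheses are those of \cite{RSSZ}, and they are in force throughout.

\begin{asp}[Grey's condition]\label{asp:1}
For some $z'>0$, $\psi$ is positive on $(z',\infty)$ and
$\int_{z'}^\infty dz/\psi(z)<\infty$.
\end{asp}

\begin{asp}\label{asp:2}
For some $\eta>0$, $\beta\in(0,1)$ and $\delta>0$,
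\[
 \int_{(1,\infty)}u^{1+\beta+\delta}\,|\pi-\pi_*|(du)<\infty,
 \qquad\text{where }\ \pi_*(du):=\frac{\eta\,du}{\Gamma(-1-\beta)u^{2+\beta}}.
\]
\end{asp}

Put $q:=1+\beta$ and $\tilde\beta:=\beta/(1+\beta)=1-1/q$. Decreasing $\delta$ if
necessary, we assume that $q+\delta\le2$. Let
$D:=\{\|X_t\|=0\text{ for some }t\}$ be the extinction event.

Let $\varphi$ be the invariant density of the OU process, that is, the centered Gaussian
density with covariance $\frac{\sigma^2}{2b}I$. We write
$\langle f,\varphi\rangle=\int f\varphi\,dx$ and
$\langle f,g\rangle_\varphi=\int fg\varphi\,dx$, and $\|\cdot\|_k$ is the norm of
$L^k(\varphi)$. Functions are real-valued unless we say otherwise. We use the following
three standard facts.
\begin{enumerate}
\item[(F1)] (See \cite[Proposition 2.27]{Li}.) With $P^\alpha_t:=e^{\alpha t}P_t$, we
have $\PP_\nu[X_t(f)]=\nu(P_t^\alpha f)$ for all $\nu\in\mathcal M(\R^d)$ and Borel
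$f\ge0$.
\item[(F2)] (See \cite{MPP} for the spectral statement.) The measure $P_t(x,\cdot)$ is
Gaussian with mean $e^{-bt}x$ and covariance $(1-e^{-2bt})\frac{\sigma^2}{2b}I$. The
semigroup $(P_t)$ is strongly continuous on $C_0(\R^d)$ and on $L^2(\varphi)$. The
suitably scaled Hermite polynomials $(\phi_p)_{p\in\mathbb Z_+^d}$ form an orthonormal
basis of $L^2(\varphi)$, with $\phi_0=1$ and $P_t\phi_p=e^{-|p|bt}\phi_p$, where
$|p|=p_1+\dots+p_d$.
\item[(F3)] (See \cite[Theorems 12.5 and 12.7]{Kyp}.) The convex function $\psi$ has
exactly one root $\bar v$ in $(0,\infty)$, and $\PP_\nu(D)=e^{-\bar v\|\nu\|}$.
\end{enumerate}

Let $\Cs$, $\Cc$ and $\Cl$ be the closed subspaces of $L^2(\varphi)$ spanned by the
$\phi_p$ with $\alpha\tilde\beta<|p|b$, $\alpha\tilde\beta=|p|b$ and
$\alpha\tilde\beta>|p|b$, respectively. They correspond to the small, critical and large
branching rate regimes. Following \cite{RSSZ}, set
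\[
 T_uf:=\sum_{p\in\mathbb Z_+^d}e^{-|\,|p|b-\alpha\tilde\beta\,|u}
 \langle f,\phi_p\rangle_\varphi\,\phi_p,\qquad u\ge0,\ f\in L^2(\varphi).
\]
With $S(y):=\eta(-iy)^{q}$ for $y\in\R$ (principal branch), define
\begin{equation}\label{eq:m}
 m[f]:=\int_0^\infty\langle S(T_uf),\varphi\rangle\,du\quad(f\in\Cs\cup\Cl),
 \qquad m[f]:=\langle S(f),\varphi\rangle\quad(f\in\Cc).
\end{equation}
This agrees with the functional $m$ of \cite{RSSZ}, because $T_uf=f$ on $\Cc$. By
Lemma \ref{lem:stable} below, $\theta\mapsto e^{m[\theta f]}$ is the characteristic
function of a $(1+\beta)$-stable random variable $\zeta^f$.

Finally, let $H^p_t:=e^{-(\alpha-|p|b)t}X_t(\phi_p)$ and
$H_t:=H^0_t=e^{-\alpha t}\|X_t\|$. The process $(H_t)$ is a non-negative martingale
under every $\PP_\nu$, so it has an almost sure limit $H_\infty$. We will see in
Lemma \ref{lem:H} that, if $\mu\in\mathcal M_c(\R^d)$ and $\alpha\tilde\beta>|p|b$, then
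$H_t^p$ has a limit $H^p_\infty$ in $L^1(\PP_\mu)$. For $f\in\Cl$ put
\[
 \mathrm x_t(f):=\sum_{p:\,\alpha\tilde\beta>|p|b}\langle f,\phi_p\rangle_\varphi\,
 e^{(\alpha-|p|b)t}H^p_\infty .
\]

\begin{thm}\label{thm:M}
Let $\mu\in\mathcal M_c(\R^d)\setminus\{0\}$, $\fs\in\Cs$, $\fc\in\Cc$ and $\fl\in\Cl$.
Under $\PP_\mu(\cdot|D^c)$,
\[
 \bigg(H_t,\ \frac{X_t(\fs)}{\|X_t\|^{\frac1{1+\beta}}},\
 \frac{X_t(\fc)}{\|tX_t\|^{\frac1{1+\beta}}},\
 \frac{X_t(\fl)-\mathrm x_t(\fl)}{\|X_t\|^{\frac1{1+\beta}}}\bigg)
 \xrightarrow[t\to\infty]{d}\big(H_\infty,\zeta^{\fs},\zeta^{\fc},\zeta^{-\fl}\big),
\]
where the four components of the limit are independent.
\end{thm}

Functions of polynomial growth belong to $L^2(\varphi)$. For such functions, the
convergence of the second, third and fourth components is, in that order, parts (1),
(2) and (3) of \cite[Theorem 1.6]{RSSZ}. The joint convergence is
\cite[Theorem 1.1]{RSSZ2}. No result of either paper is used below.

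\subsection{An outline of the methodology}
After normalization by a deterministic factor, each numerator in Theorem \ref{thm:M} is
essentially an increment of a martingale $M_r=X_r(g_r)$, where $g_r=P^\alpha_{t-r}g$.
The process $e^{iM_r}$ has drift $e^{iM_r}X_r(\Psi(g_r))$, where
$\Psi(y)=\psi(-iy)-i\alpha y$. If $X_r(\Psi(g_r))$ were known at time $s$, then the
conditional characteristic function of $M_r-M_s$ would solve a \emph{linear} differential
equation. Lemma \ref{lem:key} bounds the error in this approximation by a first moment.

That lemma is used twice. With the drift approximated by zero, it gives an $L^1$ bound
for $M_t-M_s$, and hence a law of large numbers. The law of large numbers then shows that
the drift coefficient is close to $H_s\langle S(\hat g_r),\varphi\rangle$, where
$\hat g_r=e^{\alpha r/q}g_r$. A second application gives the stable limit over a time
interval of any length. The regimes differ only in the choice of $\hat g_r$:
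\[
 T_{t-r}\fs\quad(r\le t),\qquad t^{-1/q}\fc\quad(r\le t),\qquad -T_{r-t}\fl\quad(r\ge t).
\]
Two choices keep the estimates short. First, from time $1$ on, the mean measure of $X_r$
is at most a constant times $e^{\alpha r}\varphi(x)dx$. So only $L^k(\varphi)$ norms are
needed, and no pointwise bounds. Second, we divide by the random quantity
$\|X_t\|^{1/q}$ only at the very end, so its lower tail never has to be estimated.

Several ingredients are borrowed. Increments of the martingale $M$ underlie the
decompositions in \cite{MM,RSSZ}, and the idea of estimating their moments through
characteristic functions is in \cite{RSSZ}. The integral formula we use for this is
classical; see \cite{vBE}. Identity \eqref{eq:dynkin} below is a version of the
martingale problem for superprocesses in \cite{EKR} and \cite[Chapter 7]{Li}; we derive
it from \eqref{eq:LL}. Deducing a limit theorem from the convergence of the drift of
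$e^{iM}$ is the standard method of \cite[Chapter VIII]{JS}. For branching with finite
variance, continuous-time martingale methods appear in \cite{BPP,Yang25}. Conditioning at
a fixed time to obtain independence from $H_\infty$ is also done in \cite{RSSZ2}. Our
contribution is to combine these ideas so that one inequality, together with
$L^2(\varphi)$ estimates, proves the whole theorem.

Section \ref{sec:prelim} contains that inequality and the $L^1$ bound. Section
\ref{sec:proofs} contains the law of large numbers and the proof of Theorem \ref{thm:M}.

\section{Preliminaries}\label{sec:prelim}
From now on $\mu\in\mathcal M_c(\R^d)\setminus\{0\}$ is fixed and $\PP:=\PP_\mu$. The
letters $C$ and $\epsilon$ denote positive constants which may change from line to line.
Unless stated otherwise, they depend only on $\mu$ and the parameters of the model.

\subsection{Branching mechanism}
Let $\psi_0(z):=\psi(z)+\alpha z$. Formula \eqref{eq:psi} defines $\psi_0$ as a continuous
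function on $\mathbb C_+:=\{z:\operatorname{Re}z\ge0\}$ which is holomorphic in the
interior. For $y\in\R$ we have
\begin{align}
 \Psi(y)&:=\psi_0(-iy)=-\rho y^2+\int_{(0,\infty)}(e^{iyu}-1-iyu)\,\pi(du),\notag\\
 S(y)&=\int_{(0,\infty)}(e^{iyu}-1-iyu)\,\pi_*(du);\label{eq:S}
\end{align}
see \cite[Lemma 14.11]{Sato} for the second formula. Note that
$\operatorname{Re}S\le0$, $|S(y)|=\eta|y|^q$, and $S(\lambda y)=\lambda^qS(y)$ for
$\lambda\ge0$.

\begin{lem}\label{lem:psi}
For all $x,y\in\R$,
\begin{enumerate}
\item $|\Psi(y)-S(y)|\le C(|y|^{q+\delta}+y^2)$ and $|\Psi(y)|\le C(|y|^q+y^2)$;
\item $|\Psi(x)-\Psi(y)|\le C(1+|x|+|y|)\,|x-y|$;
\item $|S(x+y)-S(x)-S(y)|\le C|xy|^{q/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k\in[1,2]$ we have $|e^{iyu}-1-iyu|\le2|yu|^k$. Integrate this against
$|\pi-\pi_*|$, with $k=2$ on $(0,1]$ and $k=q+\delta$ on $(1,\infty)$. This gives the
first bound, and the second follows since $|y|^{q+\delta}\le|y|^q+y^2$.

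(2) We have $|\Psi'(y)|\le2\rho|y|+\int u\,(2\wedge|y|u)\,\pi(du)\le C(1+|y|)$.

(3) We may assume that $|y|\le|x|$. Since $|S'(y)|=\eta q|y|^\beta$, the left side is at
most $C|x|^\beta|y|\le C|xy|^{q/2}$.
\end{proof}

\subsection{Stable distributions}
Let $a>0$ be the smallest non-zero value of $|\,|p|b-\alpha\tilde\beta\,|$. By (F2),
\begin{equation}\label{eq:T}
 \|T_uf\|_2\le e^{-au}\|f\|_2\quad(f\in\Cs\cup\Cl),\qquad
 T_uf=e^{\alpha\tilde\beta u}P_uf\quad(f\in\Cs\oplus\Cc).
\end{equation}

\begin{lem}\label{lem:stable}
For $f\in\Cs\cup\Cc\cup\Cl$, the number $m[f]$ is well defined and
$\theta\mapsto e^{m[\theta f]}$ is the characteristic function of a $q$-stable law. This
law is non-degenerate if $\|f\|_2>0$.
\end{lem}

\begin{proof}
Put $c_\pm:=\int_0^\infty\|(T_uf)^\pm\|_q^q\,du$ if $f\in\Cs\cup\Cl$, and
$c_\pm:=\|f^\pm\|_q^q$ if $f\in\Cc$. These numbers are finite by \eqref{eq:T}, and they
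are not both zero if $\|f\|_2>0$. By homogeneity,
$m[\theta f]=c_+S(\theta)+c_-S(-\theta)$. By \eqref{eq:S}, $e^{S}$ is the characteristic
function of a non-degenerate $q$-stable law. If $Z_1,Z_2$ are independent with this law,
we can take $\zeta^f=c_+^{1/q}Z_1-c_-^{1/q}Z_2$.
\end{proof}

\subsection{The mean measure}
\begin{lem}\label{lem:mean}
For all $r\ge1$ and all complex $h\in L^1(\varphi)$, we have
$\PP[X_r(|h|)]\le Ce^{\alpha r}\|h\|_1$.
\end{lem}

\begin{proof}
Put $\lambda=e^{-br}$. By (F2), the density of $P_r(x,dy)$ with respect to
$\varphi(y)dy$ is
\[
 (1-\lambda^2)^{-d/2}\exp\Big\{\frac b{\sigma^2}
 \Big(|y|^2-\frac{|y-\lambda x|^2}{1-\lambda^2}\Big)\Big\}
 =(1-\lambda^2)^{-d/2}\exp\Big\{\frac b{\sigma^2}
 \Big(|x|^2-\frac{|x-\lambda y|^2}{1-\lambda^2}\Big)\Big\}.
\]
This is at most $(1-e^{-2b})^{-d/2}e^{b|x|^2/\sigma^2}$, which is bounded on the support
of $\mu$. Now apply (F1).
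\end{proof}

In particular, for $r\ge1$ the random variable $X_r(h)$ is well defined, and up to a
$\PP$-null set it depends only on the class of $h$ in $L^1(\varphi)$.

\subsection{An inequality for characteristic functions}
Given $1\le s\le t$ and $g\in L^2(\varphi)$, we write
\begin{equation}\label{eq:flow}
 g_r:=P^\alpha_{t-r}g,\qquad M_r:=X_r(g_r),\qquad s\le r\le t.
\end{equation}

\begin{lem}\label{lem:key}
Let $c:[s,t]\to\mathbb C$ be continuous with $\operatorname{Re}c\le0$. Then
\begin{equation}\label{eq:key}
 \PP\Big[\Big|\PP[e^{i(M_t-M_s)}|\F_s]-e^{H_s\int_s^tc_r\,dr}\Big|\Big]
 \le\int_s^t\PP\big[|X_r(\Psi(g_r))-H_sc_r|\big]\,dr.
\end{equation}
\end{lem}

\begin{proof}
Put $\tau=t-s$ and let $\nu\in\mathcal M(\R^d)$. In Steps 1--3 we assume that
$g\in C_c(\R^d)$.

\emph{Step 1.} Let $0\le h\in C_c(\R^d)$ and $h_r:=P^\alpha_{\tau-r}h$. We show that, for
$0\le v\le\tau$,
\begin{equation}\label{eq:dynkin}
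 \PP_\nu[e^{-X_v(h_v)}]=e^{-\nu(h_0)}
 +\int_0^v\PP_\nu\big[e^{-X_r(h_r)}X_r(\psi_0(h_r))\big]\,dr.
\end{equation}
All error terms in this step are in the supremum norm. Jensen's inequality and (F1) give
$0\le V_uf\le P_u^\alpha f$. Hence, by \eqref{eq:LL}, uniformly in
$0\le u\le w\le\tau-r$,
\begin{equation}\label{eq:Ow}
 V_uh_{r+w}=P_uh_{r+w}+O(w)=h_{r+w-u}+O(w).
\end{equation}
Since $(P_u)$ is strongly continuous on $C_0(\R^d)$, it follows that
$V_uh_{r+w}\to h_r$ as $w\downarrow0$, uniformly in $u\le w$. Also
$\psi(h_r)\in C_0(\R^d)$. Inserting this in \eqref{eq:LL}, we get
\begin{equation}\label{eq:ow}
 V_wh_{r+w}=e^{-\alpha w}h_r-w\psi(h_r)+o(w)=h_r-w\psi_0(h_r)+o(w).
\end{equation}
Let $F(r):=\PP_\nu[e^{-X_r(h_r)}]$. By the Markov property,
$F(r+w)=\PP_\nu[e^{-X_r(V_wh_{r+w})}]$. Since $\PP_\nu[\|X_r\|]=e^{\alpha r}\|\nu\|$,
\eqref{eq:Ow} with $u=w$ shows that $F$ is Lipschitz. By \eqref{eq:ow} and dominated
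convergence, its right derivative is the integrand in \eqref{eq:dynkin}. This proves
\eqref{eq:dynkin}.

\emph{Step 2.} We show that \eqref{eq:dynkin} also holds for $h=-ig$. Take
$h=z_1g^++z_2g^-$ with $z_1,z_2\in\mathbb C_+$. Then $h_r$ takes values in $\mathbb C_+$,
so $|e^{-X_r(h_r)}|\le1$. Moreover $|X_r(\psi_0(h_r))|$ is bounded by a multiple of
$\|X_r\|$, locally uniformly in $(z_1,z_2)$. By dominated convergence and Morera's
theorem, both sides of \eqref{eq:dynkin} are continuous on $\mathbb C_+^2$ and
holomorphic in each variable in the interior. They agree on $(0,\infty)^2$ by Step 1, and
therefore on $\mathbb C_+^2$. Choose $z_1=-i$ and $z_2=i$.

\emph{Step 3.} We prove \eqref{eq:key} for $g\in C_c(\R^d)$. Note that
$P^\alpha_{\tau-v}g=g_{s+v}$. For $0\le v\le\tau$ put
\[
 \Phi(v):=\PP_\nu[e^{iX_v(g_{s+v})}],\qquad k_v:=e^{-\alpha s}\|\nu\|\,c_{s+v}.
\]
By Step 2, $\Phi$ is absolutely continuous and, for almost every $v$,
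\[
 \frac{d}{dv}\Big(e^{\int_v^\tau k_u\,du}\,\Phi(v)\Big)
 =e^{\int_v^\tau k_u\,du}\,
 \PP_\nu\Big[e^{iX_v(g_{s+v})}\big(X_v(\Psi(g_{s+v}))-k_v\big)\Big].
\]
Both exponentials on the right have modulus at most one. Integrating over $[0,\tau]$ and
dividing by $\Phi(0)=e^{i\nu(g_s)}$, we obtain
\[
 \Big|\PP_\nu\big[e^{i(X_\tau(g)-\nu(g_s))}\big]-e^{\int_0^\tau k_u\,du}\Big|
 \le\int_0^\tau\PP_\nu\big[|X_v(\Psi(g_{s+v}))-k_v|\big]\,dv.
\]
Now take $\nu=X_s$, apply $\PP$, and use the Markov property at time $s$.

\emph{Step 4.} For general $g$, choose $g^n\in C_c(\R^d)$ with $\|g^n-g\|_2\to0$. Then
$\|g^n_r-g_r\|_2\to0$ uniformly in $r\in[s,t]$. By Lemma \ref{lem:psi}(2) and the
Cauchy-Schwarz inequality, $\|\Psi(g^n_r)-\Psi(g_r)\|_1\to0$ uniformly in $r$ as well. By
Lemma \ref{lem:mean}, both sides of \eqref{eq:key} for $g^n$ converge to those for $g$.
\end{proof}

\subsection{First moments of increments}
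In the setting of \eqref{eq:flow}, define
\[
 \hat g_r:=e^{\alpha r/q}g_r,\qquad
 \Lambda:=\sup_{s\le r\le t}\|\hat g_r\|_2+\Big(\int_s^t\|\hat g_r\|_2^q\,dr\Big)^{1/q}.
\]

\begin{lem}\label{lem:L1}
For all $1\le s\le t$ and $g\in L^2(\varphi)$, we have $\PP[|M_t-M_s|]\le C\Lambda$.
\end{lem}

\begin{proof}
By homogeneity we may assume that $\Lambda=1$, so that $\|g_r\|_2\le1$. Let
$0<\theta\le1$. Apply Lemma \ref{lem:key} to $\theta g$ with $c=0$, and then Lemmas
\ref{lem:mean} and \ref{lem:psi}(1). This gives
\[
 \big|\PP[e^{i\theta(M_t-M_s)}]-1\big|
 \le C\int_s^te^{\alpha r}\big(\|\theta g_r\|_2^q+\|\theta g_r\|_2^2\big)\,dr
 \le C\theta^q\int_s^t\|\hat g_r\|_2^q\,dr\le C\theta^q.
\]
For real $y$, the integral $\int_0^\infty(1-\cos\theta y)\theta^{-2}\,d\theta$ is a
positive constant times $|y|$. Since $q>1$, we conclude that
\[
 \PP[|M_t-M_s|]\le C\int_0^1\theta^{q-2}\,d\theta+C\int_1^\infty\theta^{-2}\,d\theta\le C.
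 \qedhere
\]
\end{proof}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Law of large numbers}

\begin{lem}\label{lem:H}
If $\alpha\tilde\beta>|p|b$, then $H^p_t$ converges in $L^1(\PP)$ to a limit
$H^p_\infty$, and
\begin{equation}\label{eq:H}
 \PP[|H^p_\infty-H^p_s|]\le Ce^{-(\alpha\tilde\beta-|p|b)s},\qquad s\ge1.
\end{equation}
Moreover, $\{H_\infty=0\}=D$ up to a $\PP$-null set.
\end{lem}

\begin{proof}
Take $g=e^{-(\alpha-|p|b)t}\phi_p$ in \eqref{eq:flow}. Then $M_r=H^p_r$ and
$\|\hat g_r\|_2=e^{-(\alpha\tilde\beta-|p|b)r}$. Lemma \ref{lem:L1} gives
$\PP[|H^p_t-H^p_s|]\le Ce^{-(\alpha\tilde\beta-|p|b)s}$ for $1\le s\le t$, which proves
the convergence and \eqref{eq:H}. In particular, $\PP[H_\infty]=\|\mu\|>0$.

The last assertion follows by a standard argument. For a constant $\lambda\ge0$, the
function $V_t\lambda$ is the constant $v_t(\lambda)$ determined by
$v_t(\lambda)+\int_0^t\psi(v_u(\lambda))\,du=\lambda$. Let $t\to\infty$ and then
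$\lambda\to\infty$ in
$\PP_\nu[e^{-\lambda H_t}]=e^{-\|\nu\|v_t(\lambda e^{-\alpha t})}$. We find that
$\PP_\nu(H_\infty=0)=e^{-w\|\nu\|}$ for some $w\in[0,\infty]$ not depending on $\nu$.
Since $D\subset\{H_\infty=0\}$, (F3) gives $w\le\bar v$. Since $\PP[H_\infty]>0$, we have
$w>0$. By the Markov property, $e^{-w\|\mu\|}=\PP[e^{-w\|X_t\|}]$, that is, $v_t(w)=w$ for
all $t$. Hence $\psi(w)=0$, so $w=\bar v$ and $\PP(H_\infty=0)=\PP(D)$.
\end{proof}

For $r\ge1$ and complex $h\in L^1(\varphi)$, consider the seminorm
\[
 \Delta_r(h):=\PP\big[|e^{-\alpha r}X_r(h)-H_\infty\langle h,\varphi\rangle|\big].
\]

\begin{lem}\label{lem:LLN}
For all $r\ge2$ and $f\in L^2(\varphi)$, we have
$\Delta_r(S(f))\le Ce^{-\epsilon r}(1+\|f\|_2^2)$.
\end{lem}

\begin{proof}
\emph{Step 1.} With $\kappa:=\frac12\min\{\alpha\tilde\beta,b\}$, we show that for complex
$h$,
\begin{equation}\label{eq:Delta}
 \Delta_r(h)\le C\|h\|_1\qquad\text{and}\qquad\Delta_r(h)\le Ce^{-\kappa r}\|h\|_2.
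\end{equation}
The first bound follows from Lemma \ref{lem:mean}. For the second, we may assume that $h$
is real. Put $s=r/2$ and write
\begin{multline*}
 e^{-\alpha r}X_r(h)-H_\infty\langle h,\varphi\rangle
 =\big(e^{-\alpha r}X_r(h)-e^{-\alpha s}X_s(P_sh)\big)\\
 +e^{-\alpha s}X_s\big(P_sh-\langle h,\varphi\rangle\big)
 +(H_s-H_\infty)\langle h,\varphi\rangle.
\end{multline*}
The first term is $M_r-M_s$ for the interval $[s,r]$ and $g=e^{-\alpha r}h$. Here
$\|\hat g_v\|_2\le e^{-\alpha\tilde\beta v}\|h\|_2$ for $v\in[s,r]$, so by Lemma
\ref{lem:L1} its $L^1(\PP)$ norm is at most $Ce^{-\alpha\tilde\beta s}\|h\|_2$. By
\eqref{eq:H}, the same bound holds for the third term. By Lemma \ref{lem:mean} and (F2),
the $L^1(\PP)$ norm of the second term is at most
$C\|P_sh-\langle h,\varphi\rangle\|_2\le Ce^{-bs}\|h\|_2$.

\emph{Step 2.} For $\lambda>0$, apply the first bound in \eqref{eq:Delta} to
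$S(f)\mathbf 1_{|f|>\lambda}$ and the second to $S(f)\mathbf 1_{|f|\le\lambda}$. We get
\[
 \Delta_r(S(f))\le C\lambda^{q-2}\|f\|_2^2+Ce^{-\kappa r}\lambda^q.
\]
The choice $\lambda=e^{\kappa r/2}$ proves the lemma with $\epsilon=\kappa(1-q/2)$.
\end{proof}

\subsection{Central limit theorem for arbitrary time intervals}
The next estimate does not depend on the length of $[s,t]$. This is why it covers all
three regimes.

\begin{prop}\label{prop:main}
For each $K>0$ there is a constant $C_K$ such that, for all $2\le s\le t$ and all
$g\in L^2(\varphi)$ with $\Lambda\le K$,
\[
 \PP\Big[\Big|\PP[e^{i(M_t-M_s)}|\F_s]
 -\exp\Big\{H_\infty\int_s^t\langle S(\hat g_r),\varphi\rangle\,dr\Big\}\Big|\Big]
 \le C_Ke^{-\epsilon s}.
\]
\end{prop}

\begin{proof}
Put $c_r:=\langle S(\hat g_r),\varphi\rangle$. This function is continuous,
$\operatorname{Re}c\le0$, and $\int_s^t|c_r|\,dr\le\eta K^q$. Since
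$S(g_r)=e^{-\alpha r}S(\hat g_r)$, Lemma \ref{lem:mean} gives
\[
 \PP\big[|X_r(\Psi(g_r))-H_sc_r|\big]
 \le Ce^{\alpha r}\|\Psi(g_r)-S(g_r)\|_1+\Delta_r(S(\hat g_r))
 +|c_r|\,\PP[|H_\infty-H_s|].
\]
We have $\|g_r\|_2\le Ke^{-\alpha r/q}$ and $q+\delta\le2$. So by Lemma
\ref{lem:psi}(1), the first term on the right is at most
\[
 Ce^{\alpha r}\big(\|g_r\|_2^{q+\delta}+\|g_r\|_2^2\big)\le C_Ke^{-\alpha\delta r/q}.
\]
The second term is at most $C_Ke^{-\epsilon r}$ by Lemma \ref{lem:LLN}. The third is at
most $C|c_r|e^{-\alpha\tilde\beta s}$ by \eqref{eq:H}. Integrating over $[s,t]$ and
applying Lemma \ref{lem:key}, we obtain the assertion with $H_s$ in place of $H_\infty$.
Finally, $|e^{H_sz}-e^{H_\infty z}|\le|z|\,|H_s-H_\infty|$ when
$\operatorname{Re}z\le0$, so \eqref{eq:H} allows us to replace $H_s$ by $H_\infty$.
\end{proof}

\subsection{Central limit theorem in the three regimes}
\begin{proof}[Proof of Theorem \ref{thm:M}]
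In this proof the constants may also depend on $\fs$, $\fc$ and $\fl$. For $t\ge2$ set
\[
 A_t:=e^{-\alpha t/q}X_t(\fs+t^{-1/q}\fc),\qquad
 B_t:=e^{-\alpha t/q}\big(X_t(\fl)-\mathrm x_t(\fl)\big),
\]
and let $E_A:=e^{H_\infty(m[\fs]+m[\fc])}$ and $E_B:=e^{H_\infty m[-\fl]}$. Note that
$|E_A|,|E_B|\le1$. Below, $Y$ is any complex $\F_\infty$-measurable random variable with
$|Y|\le1$, and $Y_s:=\PP[Y|\F_s]$. By martingale convergence, $Y_s\to Y$ in $L^1(\PP)$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:B}
 \PP\big[\big|\PP[e^{iB_t}|\F_t]-E_B\big|\big]\le Ce^{-\epsilon t}.
\end{equation}
For $u\ge t$ consider the functions
\[
 g_r:=-e^{-\alpha t/q}\sum_{p:\,\alpha\tilde\beta>|p|b}\langle\fl,\phi_p\rangle_\varphi\,
 e^{(\alpha-|p|b)(t-r)}\phi_p,\qquad t\le r\le u.
\]
They satisfy $g_r=P^\alpha_{u-r}g_u$, so they are of the form \eqref{eq:flow} on the
interval $[t,u]$. We have $\hat g_r=-T_{r-t}\fl$, so by \eqref{eq:T}, $\Lambda$ is bounded
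uniformly in $t$ and $u$. As $u\to\infty$, Lemma \ref{lem:H} gives
\[
 M_u-M_t=e^{-\alpha t/q}\sum_{p:\,\alpha\tilde\beta>|p|b}\langle\fl,\phi_p\rangle_\varphi\,
 e^{(\alpha-|p|b)t}(H^p_t-H^p_u)\longrightarrow B_t\quad\text{in }L^1(\PP),
\]
while $\int_t^u\langle S(\hat g_r),\varphi\rangle\,dr\to m[-\fl]$. Thus \eqref{eq:B}
follows from Proposition \ref{prop:main}.

\emph{Step 2.} We show that
\begin{equation}\label{eq:A}
 \lim_{t\to\infty}\PP[Ye^{iA_t}]=\PP[YE_A].
\end{equation}
Fix $s\ge2$, and for $t\ge s$ take $g=e^{-\alpha t/q}(\fs+t^{-1/q}\fc)$ in
\eqref{eq:flow}. Then $M_t=A_t$. By \eqref{eq:T}, $\hat g_r=T_{t-r}\fs+t^{-1/q}\fc$, and
$\Lambda$ is bounded uniformly in $s$ and $t$. As $t\to\infty$ we have
$\|\hat g_s\|_2\to0$, so $M_s\to0$ in $L^1(\PP)$ by Lemma \ref{lem:mean}. By Lemma
\ref{lem:psi}(3),
\[
 \int_s^t\langle S(\hat g_r),\varphi\rangle\,dr
 =\int_0^{t-s}\langle S(T_u\fs),\varphi\rangle\,du
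 +\frac{t-s}{t}\langle S(\fc),\varphi\rangle+R_t,
\]
where $|R_t|\le Ct^{-1/2}\int_0^\infty(\|T_u\fs\|_2\|\fc\|_2)^{q/2}\,du\to0$. Hence the
left side tends to $m[\fs]+m[\fc]$. Proposition \ref{prop:main} now gives
\[
 \limsup_{t\to\infty}\PP\big[\big|\PP[e^{iA_t}|\F_s]-E_A\big|\big]\le Ce^{-\epsilon s},
\]
with $C$ independent of $s$. Since $Y_s$ is $\F_s$-measurable, it follows that
\[
 \limsup_{t\to\infty}\big|\PP[Y(e^{iA_t}-E_A)]\big|\le2\,\PP[|Y-Y_s|]+Ce^{-\epsilon s}.
\]
Letting $s\to\infty$ proves \eqref{eq:A}.

\emph{Step 3.} We combine the two steps. Since $Y_te^{iA_t}$ is $\F_t$-measurable,
\eqref{eq:B} gives
\[
 \big|\PP[Ye^{iA_t}(e^{iB_t}-E_B)]\big|\le2\,\PP[|Y-Y_t|]+Ce^{-\epsilon t}
 \xrightarrow[t\to\infty]{}0.
\]
Using \eqref{eq:A} with $YE_B$ in place of $Y$, we obtain
\begin{equation}\label{eq:AB}
 \lim_{t\to\infty}\PP[Ye^{i(A_t+B_t)}]
 =\PP\big[Ye^{H_\infty(m[\fs]+m[\fc]+m[-\fl])}\big].
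\end{equation}

\emph{Step 4.} We pass to the random normalization. In \eqref{eq:AB}, take
$Y=e^{i\theta H_\infty}\mathbf 1_{D^c}$ and replace $\fs,\fc,\fl$ by
$\theta_1\fs,\theta_2\fc,\theta_3\fl$, with $\theta,\theta_1,\theta_2,\theta_3\in\R$.
Since $\lambda m[f]=m[\lambda^{1/q}f]$ for $\lambda\ge0$, L\'evy's continuity theorem
shows that, under $\PP(\cdot|D^c)$,
\[
 \Big(H_\infty,\frac{X_t(\fs)}{e^{\alpha t/q}},\frac{X_t(\fc)}{(te^{\alpha t})^{1/q}},B_t\Big)
 \xrightarrow[t\to\infty]{d}
 \big(H_\infty,H_\infty^{1/q}\zeta^{\fs},H_\infty^{1/q}\zeta^{\fc},H_\infty^{1/q}\zeta^{-\fl}\big),
\]
where $H_\infty,\zeta^{\fs},\zeta^{\fc},\zeta^{-\fl}$ are independent. As
$H_t\to H_\infty$ almost surely, Slutsky's theorem lets us replace the first component on
the left by $H_t$. By Lemma \ref{lem:H}, $H_\infty>0$ almost surely on $D^c$. So by the
continuous mapping theorem we may divide the last three components by
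$H_t^{1/q}=e^{-\alpha t/q}\|X_t\|^{1/q}$, and the theorem follows.
\end{proof}

\begin{rem}
Assumption \ref{asp:1} was used only to identify $D^c$ with $\{H_\infty>0\}$. Without it,
the same proof gives Theorem \ref{thm:M} under $\PP_\mu(\cdot|H_\infty>0)$.
\end{rem}

\end{document}
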